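# Barycentric subdivision recovers the Lusternik–Schnirelmann category, but not topological complexity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the simplicial LS category of the iterated barycentric subdivisions of a connected finite complex stabilises at the classical category, unless the complex is contractible but not strongly collapsible. The analogue for finite spaces solves the realization problem of Mosquera-Lois and Tanaka for weak, stable and ordinary category, including its connected version. The corresponding statement for topological complexity is false: there is a complex with TC = 6 all of whose barycentric subdivisions have discrete topological complexity at least 7.

## 1. Introduction

We identify finite $T_0$-spaces with finite posets. Open sets are down-sets, and maps are order-preserving. We write $\mathcal O(P)$ for the order complex of $P$, $|P|$ for its realization, and $\operatorname{sd}P$ for the poset of nonempty chains.

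For maps $f,g:X\to Y$, the *homotopic distance* $D(f,g)$ is the least $k$ such that $X$ is covered by $k+1$ open sets on each of which $f\simeq g$. For path-connected $X$, finite or not,
$$\operatorname{cat}X=D(\mathrm{id},\mathrm{const}),\qquad \operatorname{TC}X=D(\pi_1,\pi_2).$$
Using subcomplexes and contiguity classes instead gives three invariants of a finite simplicial complex $K$:

- the simplicial category $\operatorname{scat}K$ [4, 5];
- the discrete topological complexity $\operatorname{dTC}K$, defined on the categorical product [6];
- the strict simplicial complexity $\operatorname{SC_{st}}K$, defined on the ordered product [8, 12].

### The problem and previous results

The sequence $\operatorname{scat}(\operatorname{sd}^NK)$ is nonincreasing and bounded below by $\operatorname{cat}|K|$. Its limit can be $1$ when $\operatorname{cat}|K|=0$ [5].

For finite spaces, let $c(X)$ be the *unreduced* category, that is, the least number of open sets contractible in $X$ that cover $X$. Cárdenas, Flores, Quintero and Villar-Liñán [2] defined the weak and stable categories
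$$c_w(P)=c(|P|),\qquad c_s(P)=\min_Nc(\operatorname{sd}^NP).$$
They satisfy $c_w\le c_s\le c$.

Mosquera-Lois and Tanaka [11] posed the problem of determining all triples $(c_w,c_s,c)$. They realized $(1,2,c)$, for $c\ge2$, by connected spaces. Using disjoint unions they realized all $(a,b,c)$ with $a\le b\le2a$ and $2\le b\le c$. They left open whether $c_s\le2c_w$ always holds, and which triples connected spaces realize.

Convergence theorems were known when only the *source* of the maps is subdivided, where simplicial approximation applies [8, 17], and for a cohomological substitute for $D$ [10]. Here the target is subdivided at the same rate as the source. For topological complexity in this setting, Yoshise [19] settled the finite models of the circle.

### New results

**Theorem 1.** Let $K$ be a connected finite complex that is not strongly collapsible, and let $P$ be a connected noncontractible finite space. For all large $N$,
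$$\operatorname{scat}(\operatorname{sd}^NK)=\max\{1,\operatorname{cat}|K|\},\qquad \operatorname{cat}(\operatorname{sd}^NP)=\max\{1,\operatorname{cat}|P|\}.$$

In the excluded cases the left-hand sides are $0$ for all $N$.

**Corollary 2.** The triples $(c_w,c_s,c)$ of connected finite spaces are exactly
$$(1,1,1),\qquad (1,2,c)\ \ (c\ge2),\qquad (a,a,c)\ \ (2\le a\le c).$$
Every nonempty finite space satisfies $c_s\le2c_w$. The triples of such spaces are exactly $(1,1,1)$ and the $(a,b,c)$ with $a\le b\le2a$ and $2\le b\le c$.

Both follow from an approximation theorem. Let $\operatorname{Int}P$ be the poset of intervals $[a,b]$, $a\le b$, ordered by inclusion.

**Theorem 3.** Let $\Phi$ be $\operatorname{sd}$ or $\operatorname{Int}$. Let $f,g:P\to Q$ be maps of finite spaces, with $Q$ connected. For all large $N$,
$$D(|f|,|g|)\le D(\Phi^Nf,\Phi^Ng)\le\max\{1,D(|f|,|g|)\}.$$

For topological complexity the two subdivisions behave differently.

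**Theorem 4.**

(a) If $|P|$ is connected and not contractible, then $\operatorname{TC}(\operatorname{Int}^NP)=\operatorname{TC}|P|$ for all large $N$.

(b) There is a simply connected finite complex $K$ with $\operatorname{TC}|K|=6$ such that, for every $N\ge0$ and every vertex order,
$$\operatorname{dTC}(\operatorname{sd}^NK)\ge\operatorname{SC_{st}}(\operatorname{sd}^NK)\ge7.$$

(c) There are a finite space $P$ and a finite complex $L$ with $\operatorname{TC}(\operatorname{sd}P)>\operatorname{TC}P$ and $\operatorname{dTC}(\operatorname{sd}L)>\operatorname{dTC}L$.

### Method

We use the terminology of Perez and Flores [12]. They call a subcomplex *rigid* if no contiguity chain of any length joins the two given maps on it. The discrete invariant counts the classes needed to avoid all rigid subcomplexes, and rigidity can occur without a homotopical obstruction. They use this, together with contractions of vertex stars, on particular unsubdivided complexes.

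We determine what happens to these obstructions under subdivision. By localising star contractions, we show that all the rigid subcomplexes of a homotopic pair of maps can be destroyed at once by deleting finitely many disjoint, arbitrarily small sets. Another member of the cover then absorbs these sets. For Theorem 4(b) we construct a new family of rigid subcomplexes, rigid for reasons of volume, that seven classes cannot avoid.

## 2. Subdivisions

Subposets carry the induced order. Two maps of finite spaces are homotopic if and only if they are joined by a *fence*, a finite sequence of maps in which consecutive terms are comparable [16]. If $u\le v$, we can pass from $u$ to $v$ by changing one value at a time, going downwards along a linear extension of the source. So every fence can be refined into one-point moves.

We write $u(x)$ for $|u|(x)$. The *carrier* of a point in a complex is the simplex whose interior contains it. For $y\in|Q|$, let $\operatorname{supp}y$ be its carrier in $\mathcal O(Q)$.

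Throughout, $\Phi$ is $\operatorname{sd}$ or $\operatorname{Int}$. These are functors, with $(\operatorname{sd}u)(\sigma)=u(\sigma)$ and $(\operatorname{Int}u)[a,b]=[ua,ub]$. Place a chain at its barycentre, and $[a,b]$ at the midpoint of $a$ and $b$. Then $\mathcal O(\Phi P)$ is a linear subdivision of $\mathcal O(P)$; for Int see [18]. So $|\Phi R|=|R|$ for every subposet $R\subseteq P$. Put $P_n=\Phi^nP$.

**(S1)** *The mesh of $\mathcal O(P_n)$ tends to $0$.*

This is standard for sd. For Int it suffices to treat a chain. Embed the chain in the face poset of a cube, with each face placed at its centre. Then $\operatorname{Int}^n$ of this face poset is the face poset of the $n$-th dyadic subdivision, again with each face at its centre.

**(S2)** *For $u:P\to Q$ and $x\in|P|$, we have $\operatorname{supp}(\Phi u)(x)=\operatorname{supp}u(x)$. In particular $|\Phi u|\simeq|u|$.*

Indeed, both supports are the image under $u$ of the carrier of $x$.

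**(S3)** *A fence from $u$ to $v$ yields a fence from $\Phi u$ to $\Phi v$ with the following properties. If all maps of the first fence agree on a subposet $R$, all maps of the second agree on $\Phi R$. If all maps of the first send $R$ into $R'$, all maps of the second send $\Phi R$ into $\Phi R'$.*

It suffices to treat a one-point move $u\le v$. Then $\Phi u$ and $\Phi v$ both lie below the map $\sigma\mapsto u(\sigma)\cup v(\sigma)$ for sd, and below $[a,b]\mapsto[ua,vb]$ for Int.

## 3. Removing rigidity

Fix $P$, $Q$ and a metric on $|P|$. Supports are always taken in the original poset $Q$.

An *$\varepsilon$-dust* is a subset of a finite union of pairwise disjoint compact sets of diameter less than $\varepsilon$. We call these compact sets its pieces. The closure of an $\varepsilon$-dust has a compact neighbourhood that is again an $\varepsilon$-dust. Moreover:

**(D)** *For every $\varepsilon$-dust $E$ there is $\delta>0$ such that $E\cup E'$ is an $\varepsilon$-dust for every $\delta$-dust $E'$.*

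Indeed, for small $\delta$ each piece of $E'$ meets at most one piece of $E$. Merging pieces that meet keeps all diameters below $\varepsilon$.

Two maps on a subposet $Z\subseteq P_n$ *agree at* $x\in|Z|$ if they coincide on the carrier of $x$ in $\mathcal O(Z)$. Applying $\Phi$ preserves this property.

The next lemma replaces the homotopy extension property, which fails for contiguity [5]. Its proof is in the spirit of Thurston's fragmentation technique.

**Lemma 5.** Let $Z\subseteq P_n$ be a subposet, let $u^1,u^2:Z\to Q_n$ be maps, and let $w\in Q$. Let $A\subseteq U\subseteq|P|$, with $A$ compact and $U$ open. Suppose that $\operatorname{supp}u^i(x)\cup\{w\}$ is a chain for all $x\in U\cap|Z|$ and $i=1,2$.

Then for every $\delta>0$ there are $r\ge0$, a subposet $Z'\subseteq\Phi^rZ$ such that $|Z|\setminus|Z'|$ is a $\delta$-dust, and maps $v^i:Z'\to Q_{n+r}$ homotopic to $\Phi^ru^i|_{Z'}$, such that for all $x\in|Z'|$:

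(a) $\operatorname{supp}v^i(x)\subseteq\operatorname{supp}u^i(x)\cup\{w\}$ if $x\in U$, and $\operatorname{supp}v^i(x)=\operatorname{supp}u^i(x)$ otherwise;

(b) if $x\in A$, then $v^1$ and $v^2$ send the carrier of $x$ to $w$;

(c) if $u^1,u^2$ agree at $x$, then so do $v^1,v^2$.

*Proof.* Choose a continuous $\theta:|P|\to[0,1]$ that equals $1$ on $A$ and vanishes outside a compact set $C\subseteq U$. By (S1) and (S2), we may first subdivide so that the mesh $\mu$ of $\mathcal O(Z)$ satisfies
$$2\mu<\delta,\qquad 2\mu<\operatorname{dist}(C,|P|\setminus U).$$
Let $B$ be the set of elements of $Z$ at distance at most $\mu$ from $C$. Then $|B|\subseteq U$, and every simplex of $\mathcal O(Z)$ meeting $C$ lies in $\mathcal O(B)$.

*Step 1: contracting a star.* Let $\operatorname{St}(w)\subseteq Q$ consist of the elements comparable with $w$. On it we have the fence
$$\mathrm{id}\le\max(\,\cdot\,,w)\ge\mathrm{const}_w,$$
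whose maps send every chain containing $w$ into itself. By (S3) there is a fence $h_0,h_1,\dots$ of self-maps of $\Phi^n\operatorname{St}(w)$, from the identity to the constant map at $w$, whose maps preserve $\Phi^n\rho$ for every chain $\rho\ni w$.

By hypothesis $u^i(B)\subseteq\Phi^n\operatorname{St}(w)$. Refine the fences $(h_ju^i|_B)_j$ into one-point moves, using the same order of points for $i=1,2$. We obtain fences
$$u^i|_B=g^i_0,\ g^i_1,\ \dots,\ g^i_T=\mathrm{const}_w$$
and points $a_1,\dots,a_T\in B$ such that $g^i_{t-1}=g^i_t$ on $B\setminus\{a_t\}$. Moreover,
$$g^i_t(b)=h_{j(t,b)}(u^i(b)),\quad\text{with }j(t,b)\text{ independent of }i.\tag{1}$$
We now drop the index $i$.

*Step 2: the deleted set.* For $1\le t\le T$, let $W_t$ be the set of points of the closed star of $a_t$ in $\mathcal O(B)$ at which $\theta=t/(T+1)$. These sets are compact and have diameter less than $\delta$. They are pairwise disjoint, because they lie on different levels of $\theta$. Put $W=\bigcup W_t$.

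Let $\mu'$ be the mesh of $\mathcal O(\Phi^rZ)$, and let $Z'$ consist of the elements of $\Phi^rZ$ at distance greater than $\mu'$ from $W$. Then $|Z'|$ misses $W$, and $|Z|\setminus|Z'|$ lies within $2\mu'$ of $W$. Fix $r$ so large that this difference is a $\delta$-dust.

Put $\bar g_t=\Phi^rg_t$ and
$$\tau(x)=\#\{t\in\{1,\dots,T\}:t/(T+1)\le\theta(x)\}.$$

$(*)$ *Let $\alpha$ be a chain in $Z'\cap\Phi^rB$. If $\tau(x)<t\le\tau(y)$ for some $x,y\in|\alpha|$, then $\alpha\subseteq\Phi^r(B\setminus\{a_t\})$. In particular $\bar g_{t-1}=\bar g_t$ on $\alpha$.*

Indeed, $|\alpha|$ contains a point with $\theta=t/(T+1)$ and misses $W_t$. So it is not contained in the closed star of $a_t$. A simplex of $\mathcal O(B)$ containing $|\alpha|$ therefore does not have $a_t$ as a vertex.

*Step 3: the maps.* For $0\le s\le T$ and $y\in Z'$ define
$$v_s(y)=\begin{cases}\bar g_{\min(s,\tau(y))}(y),&y\in\Phi^rB,\\ \Phi^ru(y),&\text{otherwise.}\end{cases}$$
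Let $\alpha$ be a chain in $Z'$. If $\alpha\not\subseteq\Phi^rB$, then $|\alpha|$ misses $C$. So $\tau=0$ on $\alpha$, and $v_s=\Phi^ru$ there. If $\alpha\subseteq\Phi^rB$, then $(*)$ gives
$$v_s|_\alpha=\bar g_{\min(s,\tau(x))}|_\alpha\quad\text{for every }x\in|\alpha|.\tag{2}$$
Hence $v_s$ is order-preserving. Clearly $v_0=\Phi^ru|_{Z'}$.

We show that $v_{s-1}\simeq v_s$ for $s\ge1$. By (S3) there is a fence $\bar g_{s-1}=k_0,\dots,k_p=\bar g_s$ whose maps all agree on $\Phi^r(B\setminus\{a_s\})$. Define
$$v_{s,j}(y)=\begin{cases}k_j(y),&\tau(y)\ge s,\\ v_{s-1}(y),&\tau(y)<s.\end{cases}$$
This makes sense because $\tau(y)\ge1$ implies $y\in\Phi^rB$.

On a chain all of whose elements have $\tau\ge s$, we have $v_{s,j}=k_j$ for all $j$. On any other chain $v_{s,j}=v_{s-1}$ for all $j$; when the chain has elements of both kinds, this follows from $(*)$. So $(v_{s,j})_j$ is a fence from $v_{s-1}$ to $v_s$. Put $v=v_T$.

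*Step 4: verification.* Let $x\in|Z'|$ have carrier $\alpha$ in $\mathcal O(Z')$ and carrier $\sigma$ in $\mathcal O(Z)$.

If $x\notin|B|$, then $x\notin A$ and $v=\Phi^ru$ on $\alpha$. So (a)–(c) hold, by (S2).

If $x\in|B|$, then $x\in U$, and $v=\bar g_{\tau(x)}$ on $\alpha\subseteq\Phi^r\sigma$ by (2). Put $\rho=\operatorname{supp}u(x)\cup\{w\}$. Then $u(\sigma)\subseteq\Phi^n\rho$, so (1) gives $g_t(\sigma)\subseteq\Phi^n\rho$ for all $t$. This proves (a). If $x\in A$, then $\tau(x)=T$, which proves (b). Finally, (c) follows from (1). ∎

**Proposition 6.** Let $f,g:P\to Q$ satisfy $|f|\simeq|g|$. For every $\varepsilon>0$ there are $N$ and a subposet $Z\subseteq P_N$ such that $|P|\setminus|Z|$ is an $\varepsilon$-dust and $\Phi^Nf|_Z\simeq\Phi^Ng|_Z$.

*Proof.* Homotopic maps have simplicial approximations, on a common subdivision, that lie in the same contiguity class [15, §3.5]. So there are a subdivision $L$ of $\mathcal O(P)$ and simplicial maps $\varphi_0,\dots,\varphi_J:L\to\mathcal O(Q)$, consecutive ones contiguous, such that for all $x$,
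$$\operatorname{supp}\varphi_0(x)\subseteq\operatorname{supp}f(x),\qquad \operatorname{supp}\varphi_J(x)\subseteq\operatorname{supp}g(x).$$

For a simplicial map $\varphi:L\to\mathcal O(Q)$, call $u:Z\to Q_n$ *near* $\varphi$ if $\operatorname{supp}u(x)\cup\operatorname{supp}\varphi(x)$ is a chain for all $x\in|Z|$.

For a vertex $a$ of $L$, let $U_a$ be its open star. Let $A_a\subseteq U_a$ be the compact set on which the barycentric coordinate of $a$ is at least every other coordinate. The sets $A_a$ cover $|P|$.

Given $u^1,u^2$ near $\varphi$, apply Lemma 5 successively for all vertices $a$ of $L$, with $(A,U,w)=(A_a,U_a,\varphi(a))$. Call this a *sweep towards $\varphi$*. Since $\varphi(a)\in\operatorname{supp}\varphi(x)$ for $x\in U_a$, nearness implies the hypothesis of the lemma, and (a) shows that nearness is preserved.

After the step for $a$, the two maps agree at every remaining point $x\in A_a$, and their supports there lie in $\operatorname{supp}\varphi(x)$. By (a) and (c), later steps preserve both properties. So a sweep ends with a single map $v=v^1=v^2$ such that $\operatorname{supp}v(x)\subseteq\operatorname{supp}\varphi(x)$ for all remaining $x$. This map is near every map contiguous to $\varphi$.

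Start with $u^1=u^2=f$, which is near $\varphi_0$, and sweep towards $\varphi_0,\dots,\varphi_{J-1}$ in turn. We obtain a map $u:Z\to Q_n$ near $\varphi_J$, and $u\simeq\Phi^nf|_Z$ by (S3). By (S2), $\Phi^ng|_Z$ is also near $\varphi_J$. Sweep the pair $(u,\Phi^ng|_Z)$ towards $\varphi_J$. The resulting map is homotopic to the restrictions of both $\Phi^Nf$ and $\Phi^Ng$, where $N$ is the final level.

Lemma 5 was used finitely many times. By (D), each $\delta$ can be chosen so that the total deleted set remains an $\varepsilon$-dust. ∎

## 4. Proof of Theorem 3

Call a subposet $Z\subseteq P_n$ a *domain* if $\Phi^nf|_Z\simeq\Phi^ng|_Z$. Subposets of a domain $Z$ are domains, and so is $\Phi Z$.

By (S2), $|f|\simeq|g|$ on the realization of a domain, and hence on an open neighbourhood of it. The realizations of the members of an open cover of $P_N$ cover $|P|$. This gives the first inequality.

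Call a compact set $C\subseteq|P|$ *soft* if $|f|\simeq|g|$ on a neighbourhood of $C$. Call it *good* if it lies in the interior of $|Z|$ for some domain $Z$. Good sets are soft. Each of these two classes has the following properties.

1. It is closed under taking compact subsets, and every member has a compact neighbourhood in the class.
2. It contains all compact sets of sufficiently small diameter.
3. It is closed under finite disjoint unions.
4. For every member $C$ there is $\varepsilon>0$ such that $C\cup E$ is a member for every compact $\varepsilon$-dust $E$.

Property 1 is clear.

For property 2, each $\operatorname{St}(p)\subseteq P$ is contractible, and so is a domain because $Q$ is connected. The interiors of the sets $|\operatorname{St}(p)|$ cover $|P|$. Take a Lebesgue number for this cover.

Property 3 is clear for soft sets. For disjoint good sets $C_1,C_2$, let $Z_i$ consist of the elements of $P_n$ within one mesh of $C_i$. Then $|Z_i|$ is a neighbourhood of $C_i$. For large $n$, both $Z_i$ are domains and no element of $Z_1$ is comparable with an element of $Z_2$. So $Z_1\cup Z_2$ is a domain.

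For property 4, write $E$ as the disjoint union of its pieces. For small $\varepsilon$, the union of $C$ with the pieces that meet it belongs to the class, by property 1. The other pieces can be added by properties 2 and 3.

**Claim.** If $C$ is soft and $\varepsilon>0$, then $C\subseteq C'\cup E$ for some good set $C'$ and some compact $\varepsilon$-dust $E$.

Choose a subposet $R\subseteq P_n$ with $C\subseteq\operatorname{int}|R|$ and $|f|\simeq|g|$ on $|R|$. Apply Proposition 6 to $\Phi^nf|_R,\Phi^ng|_R:R\to Q_n$. It gives a domain $Z$ such that $|R|\setminus|Z|$ is an $\varepsilon$-dust. Let $E$ be a compact $\varepsilon$-dust that is a neighbourhood of the closure of this set. Then $C'=C\setminus\operatorname{int}E$ lies in $\operatorname{int}|Z|$. This proves the claim.

Put $k=\max\{1,D(|f|,|g|)\}$, and cover $|P|$ by soft sets $V_0,\dots,V_k$. Set $E_{-1}=\emptyset$. For $i=0,\dots,k$ in turn, use the claim to write
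$$V_i\cup E_{i-1}\subseteq C_i\cup E_i,$$
with $C_i$ good and $E_i$ a compact dust. Its fineness is chosen by property 4:

- for $i<k$, so that $V_{i+1}\cup E_i$ is soft;
- for $i=k$, so that $C_0\cup E_k$ is good.

The last choice is possible because $k\ge1$, so $C_0$ has already been fixed.

The $k+1$ good sets $C_0\cup E_k,C_1,\dots,C_k$ cover $|P|$. So there are domains $Z_0,\dots,Z_k$ such that the sets $\operatorname{int}|Z_i|$ cover $|P|$. A principal down-set of $P_N$ has diameter at most twice the mesh. For large $N$, each one therefore lies in the level-$N$ subdivision of some $Z_i$. For each $i$, the union of the principal down-sets lying in that subdivision is an open domain, and these $k+1$ sets cover $P_N$. ∎

## 5. Lusternik–Schnirelmann category

We use the following known facts [1, 4, 5].

- $P$ is contractible if and only if $\operatorname{sd}P$ is.
- $\operatorname{scat}K=0$ if and only if $K$ is strongly collapsible, and this holds if and only if $\operatorname{sd}K$ is strongly collapsible.
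- $\operatorname{cat}|P|\le\operatorname{scat}\mathcal O(P)\le\operatorname{cat}P$.

*Proof of Theorem 1.* Theorem 3, applied to the identity and a constant map, gives
$$\operatorname{cat}|P|\le\operatorname{cat}(\operatorname{sd}^NP)\le\max\{1,\operatorname{cat}|P|\}$$
for large $N$. The middle term is nonzero when $P$ is not contractible.

If $P$ is the face poset of $K$, then $\mathcal O(\operatorname{sd}^NP)=\operatorname{sd}^{N+1}K$. The statement for $K$ now follows from the last two facts. ∎

*Proof of Corollary 2.* By Theorem 1, a connected space is either contractible, with triple $(1,1,1)$, or satisfies $c_s=\max\{2,c_w\}$. So only the listed connected triples occur.

All three invariants are additive under disjoint unions [11]. Hence $c_s\le2c_w$ always holds, and $c_s=1$ forces the triple $(1,1,1)$. The constructions of [11] recalled in the introduction supply all the required examples except connected spaces with triple $(a,a,c)$, $2\le a\le c$.

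To construct these, let $Y$ be a high barycentric subdivision of the face poset of a triangulated torus $T^{a-1}$. By Theorem 1, $c(Y)=c_w(Y)=a$. Fix a minimal element $y\in Y$. Form $Y_n$ by adding points $z,x_1,\dots,x_n$, with the relations $y<x_i$ and $z<x_i$.

The polyhedron $|Y_n|$ is homotopy equivalent to the wedge of $T^{a-1}$ and $n-1$ circles. So $c_w(Y_n)=c_s(Y_n)=a$. Moreover:

- $Y_1\simeq Y$, so $c(Y_1)=a$.
- $c(Y_{n+1})\le c(Y_n)+1$, because $Y_n$ and the contractible set $\{y,z,x_{n+1}\}$ form an open cover of $Y_{n+1}$.
- $c(Y_n)\ge n$, because the realization of an open set containing two of the $x_i$ contains an essential circle.

Therefore $c(Y_n)$ takes every value $c\ge a$. ∎

## 6. Topological complexity

*Proof of Theorem 4(a).* We have $\operatorname{Int}(P\times P)=\operatorname{Int}P\times\operatorname{Int}P$ and $|P\times P|\cong|P|\times|P|$, compatibly with the projections. Apply Theorem 3 to $\pi_1$ and $\pi_2$. ∎

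We now construct the space used for (b) and (c). Let
$$H=Sp(2)=H'\cup e^{10},\qquad H'=S^3\cup e^7,\qquad G=H\times H,\qquad m=2\cdot21!.$$
Let $M=S^m\cup_\eta e^{m+2}$ be the $(m-2)$-fold unreduced suspension of $\mathbb{CP}^2$. Write $M=CM'/M'$, where $M'$ is the $(m-3)$-fold suspension, and take the collapsed base of the cone as base point $*$. Put
$$X=G\vee M,$$
with $*$ identified with $1\in G$. This is a simply connected compact polyhedron.

### 6.1 Two homotopy computations

**Lemma 7.** $\operatorname{cat}(G\times S^m)\ge7$.

*Proof.* The reduced diagonal $H\to H^{\wedge3}$ is homotopic to the composite
$$H\to S^{10}\xrightarrow{\ \eta\ }S^9\subseteq H^{\wedge3},$$
where the first map collapses $H'$ ([14]; see [3, §3]).

Suppose that $\operatorname{cat}(G\times S^m)\le6$. Then the sevenfold reduced diagonal of $G\times S^m$ is null-homotopic. Its projection to $H^{\wedge3}\wedge H^{\wedge3}\wedge S^m$ is the composite
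$$G\times S^m\to S^{m+20}\xrightarrow{\ \eta^2\ }S^{m+18}\subseteq H^{\wedge3}\wedge H^{\wedge3}\wedge S^m.$$
The other cells of the target have dimension at least $m+22$. By cellular approximation, the composite into $S^{m+18}$ is already null-homotopic. But $G\times S^m$ is a closed stably parallelizable manifold, so its top cell splits off stably. Hence $\eta^2$ is stably trivial, a contradiction. ∎

**Lemma 8.** $\operatorname{TC}X=6$.

*Proof.* The standard inequalities [7] and Lemma 7 give
$$\operatorname{TC}X\ge\operatorname{cat}X\ge\operatorname{cat}G\ge\operatorname{cat}(G\times S^m)-1\ge6.$$
For the upper bound we adapt the mechanism of Iwase's counterexamples to Ganea's conjecture [9].

*Step 1: a section over $H$.* Let $p:E\to H$ be the fourfold fibrewise join of the based path fibration. Its points are formal convex combinations $e=\sum_{i=0}^3t_i\gamma_i$ of paths from $1$ to $p(e)$. Put
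$$\ell(e)=\max\{i:t_i>0\},\qquad E'=\{\ell\le2\}.$$
Both $E$ and $E'$ are fibrations over $H$, with fibres $F=(\Omega H)^{*4}$ and $F'=(\Omega H)^{*3}$ respectively [13].

The space $\Omega H$ is simply connected, with $H_2=\mathbb Z$ and $H_3=0$. So $F$ is $10$-connected, and $F'$ is $7$-connected with $H_8=\mathbb Z$ and $H_9=0$. Consequently
$$\pi_i(E,E')\cong\pi_i(F,F')\cong\pi_{i-1}(F')\qquad(i\le10),$$
and $\pi_9(S^8)\to\pi_9(F')$ is onto for the bottom sphere $S^8\to F'$.

Since $\dim H=10$, there is a section $s$ of $p$ with $s(1)\in E'$. Since $(E,E')$ is $8$-connected, $s$ is homotopic rel $1$ to a map $s':(H,H')\to(E,E')$. By the description of $\pi_{10}(E,E')$, the composite of $s'$ with the characteristic map of the top cell factors, up to homotopy of pairs, through the cone on $\eta$:
$$(D^{10},S^9)\xrightarrow{\ C\eta\ }(D^9,S^8)\to(E,E').\tag{3}$$

*Step 2: a compression over $M\times G$.* Consider the product of pairs
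$$(Y,Y')=(M,*)\times(E,E')\times(E,E').$$
Writing $[\,\cdot\,]$ for an indicator, $Y'$ is the set of $(x,e_1,e_2)$ with $[x\ne*]+\ell(e_1)+\ell(e_2)\le6$.

Stably, $\eta^2\wedge1_{\mathbb{CP}^2}$ is null. To see this, let $q$ be the projection of $\mathbb{CP}^2$ to its top cell. The map $\eta\wedge1$ vanishes on the bottom cell, so it factors through $q$. Also $q\circ(\eta\wedge1)=\eta\circ q=0$, by the cofibre sequence of $\eta$. Hence $(\eta\wedge1)^2=0$. As we are in the stable range, the join
$$1*\eta*\eta:M'*S^9*S^9\to M'*S^8*S^8$$
is null-homotopic.

The pair $(M,*)\times(H,H')^2$ is obtained by attaching the cone $(CM',M')\times(D^{10},S^9)^2$ along its base. By (3), on this cone the map $1\times s'\times s'$ factors, up to homotopy of pairs, through the cone on $1*\eta*\eta$. It is therefore null-homotopic as a map of pairs, and can be compressed into $Y'$ relative to the base of the cone.

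The maps $1\times s'\times s'$ and $1\times s\times s$ are homotopic as maps of pairs $(M\times G,M\vee G)\to(Y,Y')$. By the homotopy extension property, there is thus a homotopy
$$(\mu_t,\psi_t):M\times G\to M\times E^2,\qquad\text{rel }M\vee G,$$
from $1\times s\times s$ to a map into $Y'$.

*Step 3: the cover of $X\times X$.* Write $\hat s=s\times s$ and $\hat p=p\times p$. Define a homotopy of maps $X\times X\to X\times X\times E^2$ by
$$(x,y)\mapsto\begin{cases}
(x,\ y,\ \hat s(x^{-1}y))&\text{on }G\times G,\\
(x,\ y,\ \hat s(1))&\text{on }M\times M,\\
(\mu_t(x,y),\ \hat p\psi_t(x,y),\ \psi_t(x,y))&\text{on }M\times G,\\
((\hat p\psi_t(y,x^{-1}))^{-1},\ \mu_t(y,x^{-1}),\ \psi_t(y,x^{-1}))&\text{on }G\times M.
\end{cases}$$
The formulas agree on overlaps because $(\mu_t,\psi_t)$ is stationary on $M\vee G$.

Let $(x',y',e_1,e_2)$ be the map at $t=1$, and let $r:X\to G$ collapse $M$. Then $x'\simeq\pi_1$, $y'\simeq\pi_2$, and
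$$r(y')=r(x')\,\hat p(e_1,e_2),\qquad [x'\notin G]+[y'\notin G]+\ell(e_1)+\ell(e_2)\le6.\tag{4}$$

Let $X_0$ be the complement in $X$ of the cone point of $M$, and let $X_1=M\setminus\{*\}$. On each of these open sets, $r$ is homotopic in $X$ to the inclusion.

For $a=(a_1,\dots,a_4)$, let $R_a\subseteq X\times X$ be the set where the four summands in (4) take the values $a_1,\dots,a_4$. It lies in the open set
$$U_a=\{x'\in X_{a_1},\ y'\in X_{a_2},\ t_{a_3}(e_1)>0,\ t_{a_4}(e_2)>0\}.$$
On $U_a$, the paths $\gamma_{a_3}$ of $e_1$ and $\gamma_{a_4}$ of $e_2$ contract $\hat p(e_1,e_2)$ to $1$. So on $U_a$,
$$\pi_1\simeq x'\simeq rx'\simeq ry'\simeq y'\simeq\pi_2.$$

The four summands are lower semicontinuous. Hence, if $a\ne b$ have the same sum, the closure of $R_b$ misses $R_a$. Shrink $U_a$ to the points that are strictly closer to $R_a$ than to every such $R_b$. The shrunken sets still contain the $R_a$, and those with the same sum are disjoint. Their unions for the sums $0,\dots,6$ are seven open sets covering $X\times X$, and $\pi_1\simeq\pi_2$ on each. ∎

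### 6.2 Rigidity from volume

Let $\Delta$ be a $d$-simplex, $d\ge2$. Call the $d$-simplices of $\operatorname{sd}^N\Delta$ *chambers*. Let $\Gamma_N$ be the graph on the chambers with one edge for each interior $(d-1)$-simplex.

**Lemma 9.** Let $N\ge1$. If fewer than $\frac3{32}(d!/2)^{N-1}$ edges are deleted from $\Gamma_N$, some component contains more than half of the chambers.

*Proof.* Put $\kappa=2/d!$. For a real function $\phi$ on the chambers, let $V$ be the sum of $|\phi(x)-\phi(y)|$ over the edges $xy$ of $\Gamma_N$. Let $\bar\phi(\Delta)$ be the mean of $\phi$. For a facet $\rho$ of $\Delta$, let $\bar\phi(\Delta,\rho)$ be its mean over the $(d!)^N$ chambers that have a $(d-1)$-face in $\rho$. We claim that
$$|\bar\phi(\Delta)-\bar\phi(\Delta,\rho)|\le\kappa^NV.\tag{5}$$

This is trivial for $N=0$. Assume it for $N-1$. The chambers of $\operatorname{sd}\Delta$ correspond to the orderings of the vertices of $\Delta$. Those with a $(d-1)$-face in $\rho$ are the orderings that end with the vertex opposite $\rho$. Moving this vertex forward one place at a time partitions the chambers of $\operatorname{sd}\Delta$ into $d!$ paths $\sigma_0,\dots,\sigma_d$.

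For one such path put $\rho_0=\sigma_0\cap\rho$ and $\rho_i=\sigma_{i-1}\cap\sigma_i$. Pass along the sequence of means
$$\bar\phi(\sigma_0,\rho_0),\ \bar\phi(\sigma_0),\ \bar\phi(\sigma_0,\rho_1),\ \bar\phi(\sigma_1,\rho_1),\ \bar\phi(\sigma_1),\ \dots$$
The induction hypothesis is used at most twice in each $\sigma_i$. Crossing $\rho_i$ changes the mean by at most $(d!)^{-(N-1)}\le\kappa^{N-1}$ times the variation on the edges across $\rho_i$. Therefore
$$|\bar\phi(\sigma_i)-\bar\phi(\sigma_0,\rho_0)|\le2\kappa^{N-1}V',$$
where $V'$ is the variation within $\sigma_0\cup\dots\cup\sigma_d$. Averaging over $i$ and over the $d!$ paths gives (5).

The same computation along any simple path in $\Gamma_1$ shows that the means over two chambers of $\operatorname{sd}\Delta$ differ by at most $2\kappa^{N-1}V$.

Let $\phi_j$ be obtained by averaging $\phi$ over each chamber of $\operatorname{sd}^j\Delta$. Applying the last estimate inside each such chamber gives
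$$\operatorname{mean}|\phi_{j+1}-\phi_j|\le((d+1)!)^{-j}\,2\kappa^{N-j-1}V=2\kappa^{N-1}(2d+2)^{-j}V.$$
Summing over $0\le j<N$, we obtain
$$\operatorname{mean}|\phi-\bar\phi(\Delta)|\le4\kappa^{N-1}V.\tag{6}$$

Suppose that no component contains more than half of the chambers. Then some union of components has density between $1/4$ and $3/4$. For its indicator function, the left side of (6) is at least $3/8$, while $V$ is at most the number of deleted edges. This contradicts the hypothesis. ∎

Let $K$ be any triangulation of $X$ in which $G$ and $S^m$ are subcomplexes. Put $\lambda=21!\,(m+1)!$.

**Lemma 10.** For every constant $C$, the following holds for all large $N$. Let $Z$ be a complex with at most $C\lambda^N$ simplices. Let $u,v:Z\to\operatorname{sd}^NK$ be simplicial maps in the same contiguity class, with images in $G$ and $S^m$ respectively. Then $|u|:|Z|\to G$ and $|v|:|Z|\to S^m$ are null-homotopic.

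*Proof.* Put $d=m+2=\dim X$. Our choice of $m$ gives $d!/2>\lambda$. Fix a $d$-simplex $\Delta$ of $K$. Its interior is open in $X$ and lies in the top cell of $M$.

Let $u=u_0,\dots,u_T=v$ be a contiguity chain. For $0\le j<T$, let $L_j$ be the subcomplex generated by the simplices $u_j(\sigma)\cup u_{j+1}(\sigma)$, $\sigma\in Z$. It contains the linear homotopy $u_t$, $t\in[j,j+1]$. It has at most $(d+1)C\lambda^N$ simplices of dimension $d-1$.

Delete the corresponding edges from $\Gamma_N$. For $N$ large, independently of $Z$ and $T$, Lemma 9 gives a component containing more than half of the chambers. None of its chambers belongs to $L_j$, since such a chamber would be isolated. Its open chambers, together with the undeleted open faces between them, form a path-connected set
$$\Omega_j\subseteq\operatorname{int}\Delta\setminus|L_j|.$$
Consecutive sets $\Omega_j$ intersect, since each contains more than half of the chambers. So there is a path $z:[0,T]\to\operatorname{int}\Delta$ with $z(t)\notin u_t(|Z|)$ for all $t$.

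Let $b$ be the barycentre of $\Delta$. For $z\in\operatorname{int}\Delta$, let $h_z$ be the homeomorphism of $X$ that is the identity outside $\operatorname{int}\Delta$ and sends $(1-s)z+sy$ to $(1-s)b+sy$ for $y\in\partial\Delta$ and $s\in[0,1]$. Then $h_{z(t)}u_t$ is a homotopy from $|u|$ to $|v|$ in $X\setminus\{b\}$.

This space retracts onto $G\vee S^m$. Composing further with the retractions onto $G$ and onto $S^m$ gives the two null-homotopies. ∎

*Proof of Theorem 4(b).* By Lemma 8, $\operatorname{TC}|K|=6$. The ordered product is a subcomplex of the categorical product, so $\operatorname{dTC}\ge\operatorname{SC_{st}}$.

The $N$-th barycentric subdivision of a fixed $k$-dimensional complex has $O(((k+1)!)^N)$ simplices. Since $\dim G=20$, the subcomplex of the ordered product $\operatorname{sd}^NK\times\operatorname{sd}^NK$ that triangulates $G\times S^m$ has at most $C\lambda^N$ simplices. Here $C$ is independent of $N$ and of the vertex order.

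By Lemma 10, for large $N$ every subcomplex of $G\times S^m$ that is not contractible in $G\times S^m$ is rigid for the two projections. By Lemma 7, every cover of $G\times S^m$ by seven subcomplexes has such a member. Hence $\operatorname{SC_{st}}(\operatorname{sd}^NK)\ge7$ for all $N\ge N_0$, for some $N_0$. Replace $K$ by $\operatorname{sd}^{N_0}K$. ∎

*Proof of Theorem 4(c).* By part (a), some iterated interval subdivision $P$ of the face poset of $K$ has $\operatorname{TC}P=6$. The triangulation $\mathcal O(P)$ of $X$ has $G$ and $S^m$ as subcomplexes.

Homotopic maps of finite spaces induce simplicial maps in the same contiguity class [1]. Ordering vertices by a linear extension and applying the proof of (b) to $\mathcal O(P)$, we therefore get
$$\operatorname{TC}(\operatorname{sd}^NP)\ge\operatorname{SC_{st}}(\operatorname{sd}^N\mathcal O(P))\ge7$$
for large $N$. So TC increases at some subdivision step.

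For complexes, let $L$ have as simplices the nonempty subsets of $P$ that have an upper bound. For an open set $U\subseteq P\times P$, the nonempty subsets with an upper bound in $U$ form a subcomplex of the categorical square of $L$. An open cover gives a cover by such subcomplexes. Maps $U\to P$ become simplicial maps to $L$, and comparable maps become contiguous. Thus $\operatorname{dTC}L\le6$.

Every nonempty subset of $P$ with an upper bound has a supremum. Indeed, this holds in face posets. In a finite poset it implies the dual property, so it passes to Int, with $\sup[a_i,b_i]=[\inf a_i,\sup b_i]$.

Taking suprema defines a simplicial map $j:\operatorname{sd}L\to\mathcal O(P)$. On $\operatorname{sd}\mathcal O(P)\subseteq\operatorname{sd}L$ it sends each chain to its maximum. So $\operatorname{sd}^Nj$ maps every closed simplex of $\mathcal O(P)$ into itself. It therefore restricts to self-maps of $G$ and $S^m$ that are homotopic to the identities.

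Repeat the proof of (b) at level $N+1$, applying Lemma 10 to $(\operatorname{sd}^Nj)\pi_1$ and $(\operatorname{sd}^Nj)\pi_2$. This gives $\operatorname{dTC}(\operatorname{sd}^{N+1}L)\ge7$ for large $N$. So dTC also increases at some step. ∎
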